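\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\gsme}{\Gamma_{\mathrm{sme}}}
\newcommand{\kb}{\overline{K}}
\newcommand{\vb}{\bar v}
\newcommand{\ttt}{\mathcal T}
\newcommand{\ts}{\mathcal T_{\mathrm{sme}}}
\newcommand{\bb}{\mathcal B}
\newcommand{\mm}{\mathcal M}
\newcommand{\gd}{\mathcal G_\delta}
\newcommand{\st}{\operatorname{st}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[A depth-zero model for valuative trees]{A depth-zero model for valuative trees over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ttt_v$ be the tree of equivalence classes of extensions to $K[x]$ of a valuation $v$ on a field $K$. Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e built a model of this set from Maclane--Vaqui\'e chains of arbitrary depth. We prove, with no hypothesis on $(K,v)$, that $\ttt_v$ is isomorphic, as a poset and as a topological space, to the tree of ultrametric balls of the algebraic closure of $K$. We then determine when $\ttt_v$ is the tree of finite words, and we classify the valuative trees of complete discretely valued fields.
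\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a valued field, with value group $\Gamma$ and residue field $k$. Valuations on a ring may have a nonzero support, and two of them are \emph{equivalent} if they differ by an isomorphism of their ordered value groups. The classes of valuations on $K[x]$ lying over the class of $v$ form the \emph{valuative tree} $\ttt_v$. Its topology, inherited from the valuative spectrum \cite{HK}, is generated by the sets
$$
U(f,g)=\{[\mu]\mid \mu(f)\ge\mu(g)\ne\infty\},\qquad f,g\in K[x].
$$

Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e constructed a tree $\ts$ of valuations with values in one divisible group, ordered pointwise, and proved that $\mu\mapsto[\mu]$ is a bijection $\ts\to\ttt_v$ \cite[Thm. 7.1]{AGNR}. We order $\ttt_v$ through this bijection. The nodes of $\ts$ are reached by chains of ordinary and limit augmentations, whose length is the \emph{depth} of the node. So this model takes as input the key polynomials and the continuous families over $K$, and it leaves open the isomorphism type of the tree.

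Fix an extension $\vb$ of $v$ to an algebraic closure $\kb$. Let $G$ be its decomposition group and $K^h$ the corresponding henselization. Nart showed that $K$ and $K^h$ have the same tree \cite{Rig}. Over $\kb$ all nodes have depth zero, and $\ttt_{\vb}$ is the tree $\bb(\kb)$ of ultrametric balls and nests of balls. In general, $\ttt_v$ is the quotient $\bb(\kb)/G$. Descriptions of this kind, by minimal pairs, approximation types or diskoids, are found in \cite{APZ,Kuhl,BL,NN}. Topologies on valuative trees are studied in \cite{MNS}.

The aim of this paper is to remove both the depth and the quotient.

In the first part, formed by Sections 1--3, the valued field is arbitrary. Section 1 attaches a tree $\bb(Z)$ to every ultrametric space $Z$ and puts the quotient description in the form $\ttt_v\simeq\bb(\kb/G)$. Every node has a \emph{radius}, and an order isomorphism preserving radii is called \emph{strict}. Section 2 shows how to unfold the map $\kb\to\kb/G$ by piecewise translations. Section 3 iterates this procedure and proves the main result.\medskip

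\noindent{\bf Theorem 3.2. }{\it For every valued field $(K,v)$, the ultrametric spaces $\kb$ and $\kb/G$ are isometric. Hence there is a strict isomorphism $\bb(\kb)\to\ttt_v$, and it is a homeomorphism.}\medskip

Thus the isomorphism type of $\ttt_v$ is unchanged by every algebraic extension of $K$, whatever its ramification or defect. It depends only on the valued additive group of $\kb$. The isomorphism involves choices, and it does not preserve degrees.

In the second part we use this model to identify the tree. Section 4 gives a necessary and sufficient condition for $\ttt_v$ to be the tree of finite words on an alphabet of $|\bar k|$ letters. The condition holds for all fields of countable transcendence degree over a trivially valued subfield, and for them we get a model in any number of variables. Section 5 classifies the trees of complete discretely valued fields. For instance, all nonarchimedean local fields have the same tree, whereas $\Q_p$, $\Q((t))$ and $\overline{\Q}((t))$ have three different trees.

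The closest earlier results on isomorphism types need countability or a special setting. Hrushovski, Loeser and Poonen identify the Berkovich projective line with Wa\.zewski's dendrite when $K$ is complete of rank one, with dense value group and a countable dense subset \cite{HLP}. Mahboub and Spivakovsky observe that the valuative tree of a two-dimensional regular local ring depends only on the cardinality of the residue field \cite{MS}. Countable homogeneous ultrametric spaces are spaces of finite words (see \cite{DLPS}), and for countable $K$ Theorem 3.2 follows from the usual back-and-forth argument. For arbitrary $K$ one cannot proceed point by point, because a nest of balls may have empty intersection on one side only. Our estimates for conjugate elements are modelled on those of Ax \cite{Ax}.

\section{The tree of an ultrametric space}

Let $\gq=\Gamma\otimes\Q$. As in \cite[Sec. 6.4]{AGNR}, let $\gsme$ be the complete ordered set of \emph{quasi-cuts} of $\gq$. It consists of the elements of $\gq$ and of all cuts of $\gq$, including the two improper ones. Each element of an ordered group containing $\gq$ determines a quasi-cut. The immediate successor of $\gamma\in\gq$ in $\gsme$ is denoted $\gamma^+$. We write $S\infty$ for $S\cup\{\infty\}$, and $v(a)$ for $\vb(a)$ when $a\in\kb$.

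\subsection{Nodes and leaves}
An \emph{ultrametric space} is a nonempty set $Z$ with a symmetric map $u\colon Z\times Z\to\gq\infty$ such that $u(y,z)=\infty$ exactly when $y=z$, and $u(y,z)\ge\min\{u(y,w),u(w,z)\}$. We call $u$ the distance, although large values mean close points. On $\kb$ we take $u(a,b)=v(a-b)$.

\defn The tree $\bb(Z)$ is the set of maps $r\colon Z\to\gsme\infty$ such that, for all $y,z\in Z$, the minimum of $r(y),\,r(z),\,u(y,z)$ is attained at least twice. It is ordered pointwise. The \emph{radius} of $r$ is $\sup r(Z)$. The topology of $\bb(Z)$ is generated by the sets
\begin{equation}\label{sub}
\{r(y)\ge\gamma\},\quad\{r(y)\le\gamma\},\quad\{r(y)\ne\infty\}\qquad(y\in Z,\ \gamma\in\gq).
\end{equation}

If $r(z)<r(y)$, then $r(z)=u(y,z)$. So, if $r$ attains a maximum $\delta$ at $y$, it is the formal ball
$$
\omega_{y,\delta}=\min\{\delta,u(y,\cdot)\}.
$$
Otherwise, $r$ takes values in $\gq$ and is the supremum of the chain formed by the $\omega_{y,r(y)}$. For any $r$, we have $\omega_{y,\delta}\le r$ if and only if $\delta\le r(y)$. Also,
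\begin{equation}\label{max}
r\le r',\ \ r(y)<r'(y)\quad\Longrightarrow\quad r\text{ attains its maximum at }y,
\end{equation}
since $r(z)>r(y)$ would give $u(y,z)<\min\{r'(y),r'(z)\}$.

The maximal nodes are therefore the \emph{finite leaves} $\omega_{y,\infty}$, which have an immediate predecessor, and the maps without a maximum, or \emph{infinite leaves}, which do not. The infimum of $\omega_{y,\infty}$ and $\omega_{z,\infty}$ is $\omega_{y,u(y,z)}$.

Hence an order isomorphism $\bb(Z)\to\bb(Z')$ induces a \emph{similarity} $Z\to Z'$, that is, a bijection preserving in both directions the relation $u(y,z)\le u(y,w)$. The strict isomorphisms are exactly the maps induced by bijective isometries. In particular, they are homeomorphisms.

\subsection{The space of conjugacy classes}
The profinite group $G=\operatorname{Aut}(\kb/K^h)$ acts on $\kb$ by isometries, with finite orbits. Let $\pi\colon\kb\to Y=\kb/G$ be the quotient map. Then $Y$ is an ultrametric space for
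$$
u(\pi a,\pi b)=\max\nolimits_{\sigma\in G}v(a-\sigma b).
$$

We identify each node of $\ttt_v$ with its representative $\mu\in\ts$. These representatives take values in one divisible group $\Lambda\supset\gq$. By the conjugacy theorem for extensions of valuations, $\mu$ and $\vb$ have a common extension $\bar\mu$ to $\kb[x]$, unique up to the action of $G$. Thus $\ttt_v=\ttt_{\vb}/G$ as a set. For $y\in Y$ put
$$
\rho_\mu(y)=\max\nolimits_{a\in y}\bar\mu(x-a)\in\Lambda\infty,
$$
and let $r_\mu(y)\in\gsme\infty$ be its quasi-cut. Let $F_y$ be the minimal polynomial over $K^h$ of the elements of $y$, with roots $a_1,\dots,a_d$ counted with multiplicity. Then
\begin{equation}\label{Fy}
\bar\mu(F_y)=\sum\nolimits_{i=1}^d\min\{\rho_\mu(y),v(a_1-a_i)\},
\end{equation}
which is a strictly increasing function of $\rho_\mu(y)$.

The next result is essentially a reformulation of the known descriptions. Its proof uses Nart's theorem \cite{Rig}: restriction is an isomorphism between the posets of $\Lambda$-valued valuations on $K^h[x]$ and on $K[x]$ which extend the given valuations of $K^h$ and $K$.

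\begin{proposition}\label{dict}
The map $\mu\mapsto r_\mu$ is an order isomorphism and a homeomorphism from $\ttt_v$ onto $\bb(Y)$.
\end{proposition}

\begin{proof}
\emph{Bijectivity.} A valuation $\bar\mu$ on $\kb[x]$ is determined by the values $\bar\mu(x-a)$. If these have a maximum at $a$, then $\bar\mu$ is a depth-zero valuation centred at $a$. The classes of such valuations are parametrized by the quasi-cut of $\bar\mu(x-a)$ \cite[Cor. 6.4, Lem. 6.6]{AGNR}. If there is no maximum, all these values lie in $\gq$. Conversely, an infinite leaf $r$ of $\bb(\kb)$ comes from the stable limit of the valuations corresponding to the $\omega_{a,r(a)}$. Hence $\ttt_{\vb}=\bb(\kb)$.

For $r\in\bb(\kb)$ put $\pi_*r(y)=\max_{a\in y}r(a)$. On a nonempty finite $G$-stable set $S$, the map $r$ agrees with $\omega_{a,r(a)}$ for any $a$ maximizing $r$ on $S$. The same holds for finite subsets of $Y$, and $\pi_*\omega_{a,\delta}=\omega_{\pi a,\delta}$. So $\pi_*$ maps $\bb(S)$ onto $\bb(\pi S)$, and each fibre is a single finite $G$-orbit. We pass to the inverse limit over $S$. By compactness, $\pi_*$ maps $\bb(\kb)$ onto $\bb(Y)$ and its fibres are the $G$-orbits.

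\emph{Order.} If $\mu\le\nu$, then $\bar\mu\le\bar\nu$ on $K^h[x]$ by Nart's theorem, and (\ref{Fy}) gives $r_\mu\le r_\nu$. Conversely, suppose that $r_\mu\le r_\nu$ and $r_\mu(y)<r_\nu(y)$. Choose $\bar\mu,\bar\nu$ so that $\rho_\mu(y)$ and $\rho_\nu(y)$ are attained at the same $a\in y$. By (\ref{max}), $\bar\mu$ is the depth-zero valuation centred at $a$ with parameter $\rho_\mu(y)<\bar\nu(x-a)$. Hence $\bar\mu\le\bar\nu$.

\emph{Topology.} Take nonzero $f,g\in K[x]$; this suffices, as $U(0,g)=U(g,g)$. Let $S\subset Y$ be a nonempty finite set containing the orbits of their roots. The open sets
$$
O_y=\{r\mid r(z)\le u(y,z)\text{ for all }z\in S\setminus\{y\}\},\qquad y\in S,
$$
cover $\bb(Y)$. On $O_y$ we have $\rho_\nu(z)=\min\{\rho_\nu(y),u(y,z)\}$ for $z\in S$. By (\ref{Fy}), $\nu(f)$ and $\nu(g)$ are then piecewise affine functions of $\rho_\nu(y)$, with integer slopes and finitely many breaks, all in $\gq$. The breaks divide $\gsme\infty$ into closed intervals, and requiring $r(y)$ to lie in one of them is an open condition. On each piece, the condition $\nu(f)\ge\nu(g)\ne\infty$ is void, impossible, or a finite conjunction of conditions (\ref{sub}). So $U(f,g)$ is open in $\bb(Y)$.

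Conversely, for $\beta\in\gq$ the sets $\{\nu(f)\ge\beta\}$ and $\{\nu(f)\le\beta\}$ have the form $U(f^n,c)$ and $U(c,f^n)$, with $c\in K^*$. Let $\mu$ be the node $\omega_{y,\gamma}$, where $\gamma\in\gq$. Then
$$
\{r(y)\ge\gamma\}=\{\nu\ge\mu\}=\bigcap\nolimits_{f\ne0}\{\nu(f)\ge\mu(f)\}.
$$
The left-hand side and each term on the right have clopen preimages in $\ttt_{\vb}$ for the constructible topology, which is compact \cite{HK}. So finitely many terms suffice, and this set is open.

The complement of $O=\{r(y)\le\gamma\}$ is $\{\nu\ge\eta\}$, where $\eta=\omega_{y,\gamma^+}$. Every $\nu\in O$ lies below some $\gq\infty$-valued $\nu_0\in O$: take $\mu$ if $\nu\le\mu$, and any leaf above $\nu$ otherwise. Choose $f$ with $\nu_0(f)<\eta(f)$. Then $\{\nu'\mid\nu'(f)\le\nu_0(f)\}$ is a neighbourhood of $\nu$ inside $O$.

Finally, the finite leaf $\omega_{y,\infty}$ is a closed point. Indeed, its closure consists of finite leaves, and any other finite leaf $\omega_{z,\infty}$ lies in the open set $\{r(y)\le u(y,z)\}$.
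\end{proof}

We define the radius of $\mu\in\ttt_v$ to be the radius of $r_\mu$.

\section{Subdivisions of pairs of balls}

In the results of this section, $v$ is assumed to be nontrivial.

\subsection{Balls and stabilizers}
A \emph{ball} of $\kb$ is a set $D=\{b\mid v(b-a)\in R\}$, where $R$ is a nonempty final segment of $\gq\infty$. Its \emph{range} is $R(D)=R=v(D-D)$. Points are the balls of range $\{\infty\}$. The ball is \emph{closed}, or \emph{open}, of radius $\delta\in\gq$ if its range is $[\delta,\infty]$, or $(\delta,\infty]$, respectively.

The \emph{directions} of a closed ball $B$ of radius $\delta$ are the open balls of radius $\delta$ inside $B$. The one-dimensional $\bar k$-vector space
$$
\gd=\{z\in\kb\mid v(z)\ge\delta\}\,/\,\{z\in\kb\mid v(z)>\delta\}
$$
acts simply transitively on them by translation.

The stabilizer $G_D$ of a ball is an open subgroup of $G$, and $D'\subset D$ implies $G_{D'}\subset G_D$. For a subgroup $H\subset G$ put
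$$
\Delta_H(a)=\min\nolimits_{\sigma\in H}v(\sigma a-a).
$$
Clearly $\Delta_H(a\pm b)\ge\min\{\Delta_H(a),\Delta_H(b)\}$. A ball $D$ containing $a$ is $H$-stable if and only if $\Delta_H(a)\in R(D)$.

Let $\mm(B)$ be the set of directions of $B$ which are not $G_B$-stable.

\begin{lemma}\label{moved}
If $C\in\mm(B)$ and $U\subset\gd$ is an infinite subgroup, then $(C+U)\cap\mm(B)$ is infinite.
\end{lemma}

\begin{proof}
The set of $z\in U$ for which $C+z$ is $G_B$-stable is either empty or a coset of a subgroup of $U$. It does not contain $0$, so its complement is infinite.
\end{proof}

\subsection{Elementary subdivisions}\mbox{}

\defn A \emph{pair} $(D,E)$ consists of two balls with the same range. It is \emph{trivial} if they are points. A \emph{subdivision} of $(D,E)$ is a family of pairs $(D_i,E_i)$, with $E_i\subset E$, such that $D=\bigsqcup D_i$, $\pi E=\bigsqcup\pi E_i$, and
$$
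v(a-a')=u(\pi b,\pi b')\quad\text{for all }a\in D_i,\ a'\in D_j,\ b\in E_i,\ b'\in E_j,\ \ i\ne j.
$$

Subdividing the members of a subdivision gives a subdivision. A subdivision into trivial pairs gives an isometry of $D$ onto $\pi E$.

Let $(D,E)$ be a nontrivial pair. Put $P=G_E$ and choose $t$ with $E=D+t$. The \emph{cells} of $E$ are its $P$-fixed points and the members of the sets $\mm(B)$, where $B\subset E$ runs over the $P$-stable closed balls. They partition $E$: a non-fixed $c\in E$ lies in exactly one cell, the open ball about $c$ of radius $\Delta_P(c)$.

Each $\mm(B)$ is empty or infinite, by Lemma \ref{moved}, and the $P$-orbits are finite. So we may choose maps $s\colon\mm(B)\to\mm(B)$ such that
\begin{equation}\label{hotel}
\mm(B)\stackrel{s}{\longrightarrow}\mm(B)\longrightarrow\mm(B)/P\quad\text{ is bijective.}
\end{equation}
For a fixed point $C$, put $s(C)=C$.

\begin{lemma}\label{elem}
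As $C$ runs over the cells, the pairs $(C-t,s(C))$ form a subdivision of $(D,E)$. Its nontrivial members satisfy $G_{s(C)}\subsetneq G_E$.
\end{lemma}

\begin{proof}
Put $\widehat C=B$ if $C\in\mm(B)$, and $\widehat C=C$ if $C$ is a fixed point. The distance between two distinct cells $C,C'$ depends only on $\widehat C$ and $\widehat{C'}$. Indeed, it is the distance between these balls if they are disjoint, and the radius of the one containing the other if they are nested.

For $\sigma\in P$, the cells $s(C)$ and $\sigma s(C')$ are distinct, by (\ref{hotel}), and their associated balls are again $\widehat C$ and $\widehat{C'}$. So they are at the same distance as $C$ and $C'$. For $b,b'\in E$, the maximum defining $u(\pi b,\pi b')$ is attained at an element of $P$. This proves the condition on distances, and also that the sets $\pi s(C)$ are disjoint. They cover $\pi E$ by (\ref{hotel}). The last assertion is clear.
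\end{proof}

We call these subdivisions \emph{elementary}. They reduce the stabilizer of the second ball. We now choose the maps $s$ so as to control the first ball too.

\subsection{Unfolding}
Put $\epsilon=v(p)$ if $K$ has characteristic zero and $k$ has characteristic $p>0$. Otherwise, put $\epsilon=\infty$.

\begin{lemma}\label{radical}
Let $M\subset G$ be a subgroup, and suppose that $\Delta_M(z)>v(z)=\delta$. Then there exist $z'\in\kb$ and an integer $q\ge1$ with $v(z')=\delta$ and $\Delta_M(z')\ge\delta+\epsilon/q$.
\end{lemma}

\begin{proof}
Let $n$ be the size of the $M$-orbit of $z$. Let $q$ be the largest power of $p$ dividing $n$ if $k$ has characteristic $p>0$, and $q=1$ otherwise. Then $\binom nq$ is a unit. The $q$-th elementary symmetric function $c$ of the orbit is fixed by $M$, and $v(c-\binom nq z^q)>q\delta$. So a $q$-th root $z'$ of $c$ has value $\delta$.

For $\sigma\in M$, the quotient $\zeta=\sigma z'/z'$ satisfies $\zeta^q=1$. If $\epsilon=\infty$, then $\zeta=1$. Otherwise $(\zeta-1)^q\in p\,\mathbb Z[\zeta]$, so that $v(\zeta-1)\ge\epsilon/q$.
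\end{proof}

\begin{proposition}\label{unfold}
Let $(D,E)$ be a nontrivial pair, let $H=G_D$, and let $\Omega$ be a nonempty final segment of $\gq\infty$. There is a subdivision of $(D,E)$ in which every nontrivial member $(D_i,E_i)$ consists of open balls of some radius $\delta\in R(D)$, satisfies $G_{E_i}\subsetneq G_E$, and has one of the following properties:
\begin{enumerate}
\item[(a)] $G_{D_i}\subsetneq H$.
\item[(b)] $\delta\in\Omega$.
\item[(c)] $\Delta_H(a)\notin\Omega$ for all $a\in D_i$, and $\delta+\epsilon/q\notin\Omega$ for some integer $q\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=D+t_0$. Fix an open normal subgroup $N$ of $G$ which lies in $H$ and fixes $t_0$. Consider a nontrivial pair $(D',E')$ with $D'\subset D$ and $E'\subset E$, and put
$$
P=G_{E'},\qquad M=N\cap P,\qquad V=\{z\in\kb\mid\Delta_M(z)\in\Omega\}.
$$
The set $V$ is a module over the valuation ring of $K$. It is $P$-stable, because $M$ is normal in $P$. We say that the pair is \emph{linked}, of \emph{index} $(P:M)$, if $E'=D'+t$ for some $t\in V$. The index is finite, and $(D,E)$ is linked.

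By induction on the index, it suffices to prove this claim: a linked pair has an elementary subdivision in which every nontrivial member satisfies (a), (b) or (c), or is linked of smaller index.

We use the translation $t\in V$. Fix a $P$-stable closed ball $B\subset E'$, of radius $\delta$; we must choose $s$ on $\mm(B)$. Call $C\in\mm(B)$ \emph{critical} if $\delta\notin\Omega$ and $C-t$ is $H$-stable. The other directions give members satisfying (a) or (b), for any $s$. So we may assume that critical directions exist. Then $\Delta_M>\delta$ on $V$. As $M\subset H$, every critical direction is $M$-stable.\medskip

\emph{Case 1: $\delta\notin v(V)$.} Choose any $s$. Let $C$ be critical and let $\sigma\in P$ move $C$. For $a\in C-t$, the element $z=\sigma(a+t)-(a+t)$ satisfies
$$
v(z)=\delta,\qquad\Delta_M(z)\ge\Delta_M(a+t)\ge\min\{\Delta_H(a),\Delta_M(t)\}>\delta.
$$
Since $z\notin V$ and $t\in V$, we get $\Delta_H(a)\notin\Omega$. The element $z'$ of Lemma \ref{radical} is not in $V$ either, so $\delta+\epsilon/q\notin\Omega$. Thus (c) holds.\medskip

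\emph{Case 2: $\delta\in v(V)$ and $k$ is infinite.} The elements of $V$ of value at least $\delta$ map onto a nonzero $P$-stable $k$-subspace $U\subset\gd$. The sets
$$
Q=(PC+U)\cap\mm(B),\qquad C\in\mm(B),
$$
partition $\mm(B)$. They are $P$-stable, and they are infinite by Lemma \ref{moved}. Choose a bijection $Q\to Q/P$ for each of them. For $C\in Q$, every $P$-orbit in $Q$ meets $C+U$. So these bijections lift to a map $s$ satisfying (\ref{hotel}), with $s(C)\in C+U$ for all $C$.

If $C$ is critical, then $s(C)=C+z$ with $z\in V$, and this direction is $M$-stable. Hence $M\subset G_{s(C)}\subsetneq P$. The pair $(C-t,s(C))$ is linked by $t+z$, and it has smaller index.\medskip

\emph{Case 3: $\delta\in v(V)$ and $k$ is finite}, of characteristic $p$. For $\xi\in\bar k$, let $[\xi]\in\kb$ be the lift which is zero or a root of unity of order prime to $p$. This lift commutes with the action of $G$. Fix a critical direction $C_0$ and $z\in V$ of value $\delta$. The directions of $B$ are the $C_\xi=C_0+[\xi]z$, and
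$$
\sigma C_\xi=C_{\alpha_\sigma\sigma(\xi)+\beta_\sigma}\qquad(\sigma\in P),
$$
where $\alpha_\sigma$ is the residue of $\sigma z/z$ and $\sigma C_0=C_{\beta_\sigma}$. All $\alpha_\sigma,\beta_\sigma$ lie in one finite field $\F$, since $z$ and $C_0$ have finite orbits. For $\sigma\in M$ we have $\alpha_\sigma=1$ and $\beta_\sigma=0$. So every critical direction is a $C_\eta$ with $\eta$ fixed by $M$. There are finitely many of them, because the image of $M$ in $\operatorname{Gal}(\bar k/k)$ has finite index.

Let $\xi$ have prime degree $\ell>|\F|^2$ over $\F_p$, and let $\sigma$ stabilize $C_\xi$. All $\sigma^j(\xi)$ lie in $\F\xi+\F$, so there are fewer than $\ell$ of them. Hence $\sigma(\xi)=\xi$, and then $\beta_\sigma=0$ because $\xi\notin\F$. This shows that $G_{C_\xi}$ fixes $\xi$ and is contained in $G_{C_0}$. In particular, $C_\xi\in\mm(B)$.

Let $s$ send the critical directions to directions $C_\xi$ of this kind, in distinct $P$-orbits, and extend it in any way satisfying (\ref{hotel}). Suppose that $C_\eta$ is critical and $s(C_\eta)=C_\xi$. The group $M'=N\cap G_{C_\xi}=M\cap G_{C_\xi}$ fixes $[\xi]$ and $[\eta]$. So the pair $(C_\eta-t,C_\xi)$ is linked by $t+([\xi]-[\eta])z$. Its index is
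$$
(G_{C_\xi}:M')\le(G_{C_0}:M)<(P:M).
$$
This proves the claim.
\end{proof}

\section{Construction of the depth-zero model}

\subsection{Elements of minimal degree in a ball}
In mixed characteristic we shall need a local constancy property of $\Delta_H$.

\begin{lemma}\label{const}
Suppose that $K$ has characteristic zero. Let $H\subset G$ be an open subgroup, with fixed field $F$. Let $a,a'$ have degree $m>1$ over $F$, and let $\gamma<\delta$ in $\gq$. Assume that $v(a-a')\ge\delta$, that $\Delta_H(a')\ge\delta$, and that $v(a-c)\le\gamma$ for all $c\in\kb$ of degree less than $m$ over $F$. Then
$$
\min\{\Delta_H(a),\tau\}=\min\{\Delta_H(a'),\tau\},\qquad\text{where }\ \tau=\delta+(\delta-\gamma)/m.
$$
\end{lemma}

\begin{proof}
Define $\partial_j$ by $g(x+T)=\sum_j\partial_jg(x)T^j$. If $g\in F[x]$ has degree less than $m$, its factorization over $\kb$ gives
\begin{equation}\label{low}
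v(g(a'))=v(g(a)),\qquad v(\partial_jg(a))\ge v(g(a))-j\gamma.
\end{equation}
Let $f,h$ be the minimal polynomials of $a,a'$ over $F$. The Newton polygons of $f(a+T)$ and $h(a'+T)$, together with the equality in (\ref{low}) applied to $\partial_jh$, give
$$
\Delta_H(a)=\min_{1\le j<m}\frac{v(\partial_jf(a))}{m-j},\qquad
\Delta_H(a')=\min_{1\le j<m}\frac{v(\partial_jh(a))}{m-j}.
$$
The polynomial $g=h-f$ has degree less than $m$, and $v(g(a))=v(h(a))\ge m\delta$. By (\ref{low}), for $1\le j<m$ we have
$$
v(\partial_jh(a)-\partial_jf(a))\ge m\delta-j\gamma\ge(m-j)\tau.
$$
The lemma follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For every valued field $(K,v)$, the ultrametric spaces $\kb$ and $\kb/G$ are isometric. Hence there is a strict isomorphism $\bb(\kb)\to\ttt_v$, and it is a homeomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{dict}, it suffices to prove the first assertion. If $v$ is trivial, it says that $|\kb|=|Y|$. This holds because $\kb$ is infinite and the orbits are finite. Assume that $v$ is nontrivial.

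We construct subdivisions $\mathcal S_n$ of $(\kb,\kb)$, starting with $\mathcal S_0=\{(\kb,\kb)\}$. To pass from $\mathcal S_n$ to $\mathcal S_{n+1}$, we apply Proposition \ref{unfold} to every nontrivial member, with a segment $\Omega$ specified below. The trivial pairs $(\{a\},\{b\})$ occurring at some stage define a distance-preserving map $a\mapsto\pi b$, from a subset of $\kb$ to $Y$.

This map is onto. Otherwise, some $y\in Y$ would lie in all $\pi E_n$, for a chain of nontrivial members $(D_n,E_n)\in\mathcal S_n$. As $y$ is a finite set, some $b\in y$ would lie in all $E_n$. The groups $G_{E_n}$ would then decrease strictly while containing the stabilizer of $b$, which has finite index.

It remains to show that the map is defined everywhere. That is, we must rule out a chain of nontrivial members $(D_n,E_n)\in\mathcal S_n$ such that all $D_n$ contain one point $b$.\medskip

\emph{Equal characteristic.} We always take $\Omega=\{\infty\}$. As $\epsilon=\infty$, properties (b) and (c) are impossible. So the groups $G_{D_n}$ decrease strictly, and we get the same contradiction.\medskip

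\emph{Mixed characteristic.} For each ball $D$, fix $a_D\in D$ of minimal degree over the fixed field of $G_D$, and put $\lambda(D)=\Delta_{G_D}(a_D)\in R(D)$. Choose positive integers $q_n$, for $n\equiv2\pmod 3$, taking every positive value infinitely often. For a nontrivial $(D,E)\in\mathcal S_n$ we take
$$
\Omega=\begin{cases}
[\lambda(D),\infty]&\text{ if }n\equiv0\pmod3,\\
\bigcup_{q\ge1}[\delta+\epsilon/q,\infty]&\text{ if }n\equiv1\pmod3,\\
[\delta+\epsilon/q_n,\infty]&\text{ if }n\equiv2\pmod3.
\end{cases}
$$
Here $\delta$ is the radius of $D$, which is an open ball for $n\ge1$.

Suppose that a chain as above exists. Let $\delta_n$ be the radius of $D_n$, and write $a_n=a_{D_n}$, $\lambda_n=\lambda(D_n)$. The sequence $\delta_n$ is strictly increasing. The groups $G_{D_n}$ are eventually equal to one group $H$, with fixed field $F$. From then on, the degrees of the $a_n$ over $F$ are nondecreasing and bounded by the degree of $b$. So there is $n_0\ge1$ such that $G_{D_n}=H$ and $a_n$ has a constant degree $m$, for all $n\ge n_0$. We consider only these $n$. Each step $D_n\supset D_{n+1}$ satisfies (b) or (c).

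Let $n\equiv0\pmod 3$. Property (b) gives $\lambda_{n+1}>\delta_{n+1}\ge\lambda_n$, while (c) gives $\lambda_{n+1}<\lambda_n$. Thus
\begin{equation}\label{jump}
\lambda_{n+1}\ne\lambda_n\quad\text{ for infinitely many }n.
\end{equation}
In particular $m>1$, as otherwise all $\lambda_n$ would be $\infty$. The average $c_n$ of the $H$-conjugates of $a_n$ lies in $F$, hence outside $D_{n_0}$. Since $v(a_n-c_n)\ge\lambda_n-v(m)$, we obtain
$$
\delta_{n_0}\le\delta_n<\lambda_n\le\delta_{n_0}+v(m).
$$
The value $v(m)$ is an integer multiple of $\epsilon$. Let $\st$ be the nondecreasing homomorphism from the convex subgroup generated by $\epsilon$ to $\R$ with $\st(\epsilon)=1$. Put
$$
d_n=\st(\delta_n-\delta_{n_0}),\qquad l_n=\st(\lambda_n-\delta_{n_0})\ge d_n.
$$
The sequence $d_n$ is nondecreasing and bounded. Let $d$ be its limit.

Let $n\equiv1\pmod 3$. Then $\delta_{n+1}+\epsilon/q\in\Omega$ for all $q$, so (c) fails. Property (b) gives $d_{n+1}>d_n$. Hence $d>0$.

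Now fix $q\ge1$, and consider the infinitely many $n\equiv2\pmod 3$ with $q_n=q$. Property (b) gives $d_{n+1}\ge d_n+1/q$, which can happen only finitely often. So (c) holds for one such $n$, and $\Delta_H<\delta_n+\epsilon/q$ throughout $D_{n+1}$. Then $l_j\le d+1/q$ for all $j>n$. As $q$ is arbitrary, $l_n$ tends to $d$.

Finally, for $n>n_0$ we apply Lemma \ref{const} to $a_n$ and $a_{n+1}$, with $\gamma=\delta_{n_0}$ and $\delta=\delta_n$. The corresponding $\tau_n$ satisfies
$$
\st(\tau_n-\delta_{n_0})=(1+1/m)\,d_n\ \longrightarrow\ (1+1/m)\,d>d.
$$
So, for all large $n$, both $\lambda_n$ and $\lambda_{n+1}$ are less than $\tau_n$, and the lemma gives $\lambda_n=\lambda_{n+1}$. This contradicts (\ref{jump}).
\end{proof}

\begin{corollary}\label{conseq}
Let $(K,v)$ be a valued field.
\begin{enumerate}
\item For every algebraic extension $(L,w)$ of $(K,v)$, the trees $\ttt_w$ and $\ttt_v$ are strictly isomorphic.
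\item Two valued fields with the same $\gq$ have strictly isomorphic trees if and only if their algebraic closures are isometric.
\item The strict automorphisms of $\ttt_v$ act transitively on the finite leaves, and on the inner nodes of any given radius.
\item If $K$ is complete of rank one, the Berkovich affine lines over $K$ and over the completion of $\kb$ are homeomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (1) and (2) are immediate, and (3) follows by using the translations of $\kb$.

For (4), repeat the first part of the proof of Proposition \ref{dict} with $\R$ in place of $\gsme$. It identifies the Berkovich line over $K$ with the set of maps $Y\to\R\infty$ satisfying the condition which defines $\bb(Y)$. Since $K=K^h$, formula (\ref{Fy}) shows that its topology is that of pointwise convergence. So this space depends only on the isometry type of $Y$. The same description holds over $\kb$, and completing the base field does not change the space \cite[Sec. 5]{HLP}.
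\end{proof}

By (3), each inner node or finite leaf is moved to a depth-zero node by some strict automorphism. Hence degrees, depths and the primitive nodes of \cite[Sec. 7.4]{AGNR} cannot, in general, be recovered from the order, the topology and the radii.

\section{Trees of words}

Put $\kappa=|\bar k|$. Let $W=W(\gq,\kappa)$ be the set of \emph{finite words}, that is, of maps $w\colon\gq\to\kappa$ which vanish outside a finite set. Let $u(w,w')$ be the first place where $w$ and $w'$ differ.

The tree $\bb(W)$ is entirely explicit. Its inner nodes and finite leaves are the pairs $(w,\delta)$, where $\delta\in\gsme\infty$ and $w$ is a finite word supported strictly below $\delta$. Its infinite leaves are the words whose support is an infinite increasing sequence. The order is given by truncation.

\subsection{A criterion}
A subset $A$ of an ultrametric space is \emph{proximinal} if every point has a nearest point in $A$. A \emph{club} is a family of countable subsets, closed under unions of increasing sequences, such that every countable subset lies in one of its members.

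\begin{theorem}\label{words}
The following conditions are equivalent.
\begin{enumerate}
\item $\ttt_v$ is strictly isomorphic to $\bb(W)$.
\item $\ttt_v$ is isomorphic to $\bb(W)$ as a poset.
\item $\kb$ has a club of proximinal subsets.
\end{enumerate}
\end{theorem}

The embedding of $W$ used in the proof is essentially due to Delon \cite{Delon}; see also \cite{DLPS}. The point is to make it onto. Condition (3) imitates the closed unbounded sets used to detect freeness of abelian groups.

\begin{proof}
Clearly (1) implies (2). Assume (2). By Theorem \ref{main}, there is a similarity between $\kb$ and $W$. Condition (3) is invariant under similarities, so we may check it in $W$. Given countable sets $\emptyset\ne I\subset\gq$ and $\{0\}\subsetneq J\subset\kappa$, consider the set of words with support in $I$ and letters in $J$. These sets form a club. They are proximinal: truncate a word just before its first forbidden entry.

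Assume (3). We attach to every $w\in W$ a ball $D_w$ and a point $a_w\in D_w$, by induction on the size of the support. Start with $D_0=\kb$. The set $D_w\setminus\{a_w\}$ is the disjoint union, over the finite $\gamma\in R(D_w)$, of the $\kappa$ directions which miss $a_w$ in the closed ball of radius $\gamma$ about $a_w$. Label these directions by the words obtained from $w$ by appending a nonzero letter at the place $\gamma$.

For any choice of the points, $w\mapsto a_w$ preserves distances. It is onto if every chain $D_{w_0}\supset D_{w_1}\supset\cdots$ has empty intersection, where $w_0=0$ and $w_{n+1}$ is obtained by appending a letter to $w_n$.

We choose the points as follows. To each $w$ we also attach a member $A_w$ of the club, which meets $D_w$ and contains the sets attached to the predecessors of $w$. We enumerate it as $\{c_{w,j}\mid j\ge0\}$. If $w_0,\dots,w_n=w$ are the successive truncations of $w$, we let $a_w$ be the element $c_{w_i,j}$ of $D_w$ for which $2^i3^j$ is least.

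Along an infinite chain the points $a_{w_n}$ are distinct, so their codes $2^i3^j$ are unbounded. Hence no element of $A=\bigcup_nA_{w_n}$ lies in all $D_{w_n}$. But $A$ is proximinal and meets every $D_{w_n}$. If some $b$ belonged to all these balls, so would a point of $A$ nearest to $b$. Therefore $W$ is isometric to $\kb$, and Theorem \ref{main} gives (1).
\end{proof}

A set $T\subset K$ is \emph{independent} over a subfield $K_0$ if it is the disjoint union of two families of the following kinds. The first has values which are rationally independent modulo $v(K_0^*)$. The second consists of units whose residues are algebraically independent over the residue field of $K_0$.

\defn The field $K$ is \emph{almost Abhyankar} if it is algebraic over $K_0(T)$, for some countable subfield $K_0$ and some $T$ independent over $K_0$.\medskip

Countable fields and trivially valued fields are almost Abhyankar.

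\begin{proposition}\label{abh}
Almost Abhyankar fields satisfy the conditions of Theorem \ref{words}. Their valued extensions of countable transcendence degree are again almost Abhyankar.
\end{proposition}

\begin{proof}
The algebraic closures $F$ of the fields $K_0(T')$, with $T'\subset T$ countable, form a club. Suppose that $b\in\kb$ has no nearest point in $F$. For each $a\in F$ there is $a'\in F$ with $v(b-a')>v(b-a)$, so that $b-a$ has the same initial term as $a'-a$. Hence $F(b)/F$ is immediate and transcendental.

The element $b$ is algebraic over $F(T'')$ for some finite $T''\subset T\setminus T'$. The set $T''$ is independent over $F$, hence over $F(b)$. Independent sets are algebraically independent, so this is a contradiction.

Now let $L$ be algebraic over $K_0(T,S)$, with $S$ countable. Put $T_0=\emptyset$. Given a countable $T_n\subset T$, the field $F_n=K_0(S,T_n)$ has countable value group and residue field. So there is a countable $T_{n+1}$, with $T_n\subset T_{n+1}\subset T$, such that $T\setminus T_{n+1}$ is independent over $F_n$. Then $T\setminus\bigcup T_n$ is independent over the countable field $\bigcup F_n$, and $L$ is almost Abhyankar.
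\end{proof}

The poset and the topological space $\bb(W)$ depend only on $\kappa$ and on the ordered set $\gq$. If $\Gamma$ is countable and nonzero, this ordered set is isomorphic to $\Q$. For example, consider all finitely generated extensions of $\mathbb C$, with nontrivial valuations which are trivial on $\mathbb C$. They all have the same valuative tree, regardless of dimension and rank.

\subsection{Several variables}

\begin{corollary}\label{several}
Let $K$ be almost Abhyankar. The classes of valuations on $K[x_1,\dots,x_n]$ lying over $[v]$ are in bijection with the sequences
$$
(r_1,\dots,r_n),\qquad r_i\in\bb(W(\Lambda_{i-1},\kappa)).
$$
Here $\Lambda_0=\gq$. If $r_i=(w,\delta)$ and $\delta$ is a cut of $\Lambda_{i-1}$, then $\Lambda_i=\Lambda_{i-1}\oplus\Q$, ordered so that the new generator realizes $\delta$. Otherwise $\Lambda_i=\Lambda_{i-1}$.

Restriction to $K[x_1,\dots,x_{n-1}]$ corresponds to deleting $r_n$. On each of its fibres, the bijection is a strict isomorphism of trees.
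\end{corollary}

\begin{proof}
We use induction on $n$, keeping track of an identification of $\Lambda_n$ with the divisible hull of the value group. The fibre over a valuation $\mu$ on $K[x_1,\dots,x_{n-1}]$ is the valuative tree of the fraction field of $K[x_1,\dots,x_{n-1}]/\operatorname{supp}(\mu)$. This field is finitely generated over $K$. So it is almost Abhyankar, with the same $\kappa$, and Theorem \ref{words} applies. The proof of Proposition \ref{dict} shows that the divisible hull changes as stated.
\end{proof}

\subsection{Limits of the word model}
Countability of the transcendence degree cannot be relaxed in Proposition \ref{abh}. Also, the invariant $\kb$ in Theorem \ref{main} cannot be replaced by the pair $(\Gamma,k)$.

\begin{proposition}\label{sharp}\mbox{}
\begin{enumerate}
\item For every field $k$, some field between $k$ and $k((t))$, of transcendence degree $\aleph_1$ over $k$, fails the conditions of Theorem \ref{words}.
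\item The subfields of $\Q_p$ have $2^{2^{\aleph_0}}$ valuative trees which are pairwise nonisomorphic as posets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $k_0$ be the prime field of $k$, and adjoin to $k(t)$ a set of $\aleph_1$ elements of $k_0[[t]]$. Proximinal sets are closed, so no countable one contains $k_0[t]$. The transcendence degree is at most $\aleph_1$, and it is uncountable by Proposition \ref{abh}.

(2) The subsets $T$ of a transcendence basis of $\Q_p/\Q$ give $2^{2^{\aleph_0}}$ distinct fields $\overline{\Q(T)}\subset\overline{\Q}_p$. A similarity between two of them is a homeomorphism, so it is determined by its values on the dense countable set $\overline\Q$. Hence each of them is similar to at most $2^{\aleph_0}$ others. Now apply Theorem \ref{main}.
\end{proof}

\section{Complete discretely valued fields}

In this section the valued fields are complete, with value group $\mathbb Z$. We divide their residue fields into three classes:
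\begin{enumerate}
\item[(F)] $k$ is finite.
\item[(I)] $k$ is infinite and $[\bar k:k]=\infty$.
\item[(C)] $[\bar k:k]<\infty$.
\end{enumerate}

\begin{theorem}\label{cdvf}
Two complete discretely valued fields $K,K'$ have order-isomorphic valuative trees if and only if their residue fields lie in the same class and $|\bar k|=|\bar k'|$. In this case the trees are strictly isomorphic.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, we need only compare the algebraic closures.

A \emph{block} is a nonempty complete subset of $\kb$ whose finite distances lie in $\{n/e\mid n\ge n_0\}$, for some integers $e\ge1$ and $n_0$. Blocks are proximinal, because a sequence of strictly improving approximations from a block is a Cauchy sequence.

Take $c\in\kb$ and an element $\theta$ of value $1/e$. Let $\Sigma$ be a nonempty set of integral elements, with distinct residues, in a finite extension of $K$. The sums $c+\sum_{n\ge n_0}s_n\theta^n$, with $s_n\in\Sigma$, form a \emph{standard block}. In class (F) we may take $\Sigma$ of any finite size. In class (I) we may take $|\Sigma|=\kappa$. In class (C) we may take $\Sigma$ \emph{full}, that is, representing all of $\bar k$.

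Let $X_d$ be the set of elements of degree at most $d$ over $K$ and of value at least $-d$. Its finite distances lie in $\frac1{(d^2)!}\mathbb Z$. It is also complete. Indeed, let $a$ be a limit of elements of $X_d$ in the completion of $\kb$, and let $f_j$ be their minimal polynomials. The $f_j$ have bounded coefficients, so $f_j(a)\to0$. They are monic, and all norms on a finite-dimensional $K$-vector space are equivalent. Hence $1,a,\dots,a^d$ are linearly dependent. Thus $X_d$ is a block.

Suppose that $a_0,a_1\in X_d$ lie in distinct directions of a closed ball $B$. The direction of $a\in X_d\cap B$ is given by the residue of $(a-a_0)/(a_1-a_0)$, which has degree at most $d^3$ over $k$. In class (I), $\bar k$ has elements of arbitrarily large degree, and we may translate them by $k$. We deduce:\medskip

$(*)$ In classes (F) and (I), every closed ball has $\kappa$ directions missing $X_d$. In class (F), the number of its directions meeting $X_d$ has a finite bound depending only on $d$ and $k$.\medskip

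\emph{Necessity.} A similarity preserves closed balls and their directions, hence also $\kappa$. Consider the nonempty sets $A\subset\kb$ without isolated points, such that every chain of closed balls meeting $A$ has a common point in $A$. Call such a set \emph{wide} if it meets infinitely many directions of each closed ball in which it meets two. Call it \emph{saturated} if it meets all directions of each such ball. These notions are invariant under similarities.

Standard blocks provide wide sets in classes (I) and (C), and saturated sets in class (C). On the other hand, a set $A$ as above is complete. By Baire's theorem, some $X_d$ contains a nonempty relatively open subset of $A$. By $(*)$, there is no wide set in class (F) and no saturated set in class (I). So the class is an invariant.\medskip

\emph{Sufficiency.} We use pairs $(D,D')$ of balls of equal range in $\kb$ and $\overline{K'}$, and their subdivisions, defined as in Section 2 but without $\pi$.

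Let $f\colon A\to A'$ be an isometry between blocks $A\subset D$ and $A'\subset D'$. Call a direction of a closed ball $B\subset D$ \emph{free} if it misses $A$ while $B$ meets $A$. Since $A$ is proximinal, the free directions partition $D\setminus A$. Two distinct free directions, of balls of radii $\delta_1,\delta_2$ about $a_1,a_2\in A$, are at distance $\min\{\delta_1,\delta_2,v(a_1-a_2)\}$. The same formula covers the points of $A$, with radius $\infty$. Therefore, if corresponding closed balls have equally many free directions, the trivial pairs $(\{a\},\{f(a)\})$ extend to a subdivision of $(D,D')$.

We claim that every nontrivial pair with $X_d\cap D\ne\emptyset$ admits such an $f$ with $A\supset X_d\cap D$. Choose $e,n_0$ for the block $X_d\cap D$, with $n_0/e\in R(D)$.

In classes (F) and (I), take $A=X_d\cap D$. In each closed ball of radius $n/e$, with $n\ge n_0$, label the directions meeting $A$ by distinct elements of a large enough set $\Sigma$ for $K'$. This embeds $A$ isometrically in a standard block inside $D'$, and we let $A'$ be the image. A standard block is bounded and lies in a finite extension. So $(*)$ shows that there are always $\kappa$ free directions, on both sides.

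In class (C), consider the closed balls of radius $n/e$, with $n\ge n_0$, which meet $X_d\cap D$. In each of their directions missing this set, place a standard block with full $\Sigma$ and first exponent $n+1$. Let $A$ be the union of $X_d\cap D$ and these blocks. A Cauchy sequence in $A$ either stays eventually in one added block or approaches $X_d\cap D$, so $A$ is a block. It meets all directions of every closed ball of radius $n/e$, $n\ge n_0$, that it meets. Labelling these directions gives an isometry onto a standard block $A'\subset D'$ with full $\Sigma$. On both sides there are no free directions at these radii, and $\kappa$ free directions at all other radii. This proves the claim.

Start with $(\kb,\overline{K'})$. For $d=1,2,\dots$, apply the claim to all nontrivial members, first for $K$ and then for $K'$. Every point of either field eventually belongs to a trivial pair. These pairs define an isometry of $\kb$ onto $\overline{K'}$.
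\end{proof}

\end{document}
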